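\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newcommand{\E}{\mathrm E}
\renewcommand{\P}{\mathrm P}
\newcommand{\Q}{\mathrm Q}
\newcommand{\D}{\mathrm D}
\newcommand{\sfL}{\mathsf L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{The sharp range of the multivariate Erd\H{o}s--Taylor theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
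Lygkonis and Zygouras proved that the pairwise collision local times of a fixed number $h$ of planar simple random walks of length $N$ are asymptotically independent. We determine how fast $h$ may grow. The total variation distance between the joint law of these local times and the product of its marginals tends to zero if and only if $h^3\log\log N/(\log N)^2\to0$, and it tends to one if and only if this quantity diverges. We also expand the joint Laplace transform to second order, for all subcritical parameters and for $h$ up to a constant multiple of $\log N$. As a consequence, the $h$-th moment of the subcritical Gaussian directed polymer has log-normal growth if and only if $h=o(\log N)$. The proofs are based on entropy.
\end{abstract}

\maketitle

\section{Introduction}

Consider $h$ independent simple random walks $S^{(1)},\dots,S^{(h)}$ on $\mathbb Z^2$, all issued from the origin, and for $i\neq j$ let
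\[
\sfL_N^{(i,j)}:=\sum_{n=1}^N\ind_{\{S^{(i)}_n=S^{(j)}_n\}},\qquad R_N:=\E\big[\sfL^{(i,j)}_N\big]=\frac{\log N}{\pi}+O(1).
\]
The behaviour of one such collision local time is classical.

\begin{known}[\cite{ET60}]
As $N\to\infty$, $\frac{\pi}{\log N}\sfL_N^{(1,2)}$ converges in law to ${\rm Exp}(1)$.
\end{known}

For real parameters $\beta_{i,j}=\beta_{j,i}$ put
\[
M^{\boldsymbol\beta}_{N,h}:=\E\Big[\exp\Big(\frac{\pi}{\log N}\sum_{i<j}\beta_{i,j}\sfL_N^{(i,j)}\Big)\Big],
\]
and write $M^\beta_{N,h}$ when all of them equal $\beta$. After treating the sum of the local times in \cite{LZ23}, Lygkonis and Zygouras found their joint limit.

\begin{known}[\cite{LZ24}]\label{thm:B}
If $h$ and $\beta_{i,j}\in(-1,1)$ are fixed, then $M^{\boldsymbol\beta}_{N,h}\to\prod_{i<j}(1-\beta_{i,j})^{-1}$, and the variables $\frac\pi{\log N}\sfL_N^{(i,j)}$, $i<j$, converge jointly to independent ${\rm Exp}(1)$ variables.
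\end{known}

They asked how large $h=h_N$ can be before correlations become visible, and whether independence breaks down at some critical multiple of $\log N$. So far this has been studied through the Laplace transform. For $\beta\in(0,1)$, the results of Cosco--Zeitouni \cite{CZ21,CZ23} and Cosco--Nakajima \cite{CN25} give
\begin{equation}\label{eq:lognormal}
\log M^\beta_{N,h}=(1+o(1))\binom h2\log\frac1{1-\beta}
\end{equation}
when $\binom h2\le\alpha\frac{1-\beta}{\beta}\log N$ with $\alpha<1$. On the other hand, $\log M^\beta_{N,h}\ge ch^2N/\log N$ once $h\geq C(\beta)\log N$ \cite[Theorem 1.3]{CZ23}. Recently Liu located the point at which the Laplace transform stops factorising, for small positive parameters.

\begin{known}[\cite{L26}]\label{thm:C}
Let $\beta_{i,j}\in[\beta_-,\beta_+]$, where $\beta_->0$ and $\beta_+$ is sufficiently small. Then $M^{\boldsymbol\beta}_{N,h}\prod_{i<j}(1-\beta_{i,j})$ tends to $1$ if $h=o((\log N)^{1/3})$. Its lower limit exceeds $1$ if $c(\log N)^{1/3}\le h=o(\sqrt{\log N/\log\log N})$ for some $c>0$.
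\end{known}

When $h$ grows, these statements do not decide whether the \emph{law} of the local times is close to a product measure. Our main result settles this, and the threshold lies far beyond $(\log N)^{1/3}$. Let $\mu_{N,h}$ be the law of $(\sfL_N^{(i,j)})_{i<j}$. Let $\nu_{N,h}$ be the law of $\binom h2$ independent geometric variables on $\{0,1,\dots\}$ with mean $R_N$. We write $\D$ for relative entropy and $\tv\in[0,1]$ for total variation distance, and we set
\[
\Delta_{N,h}:=\frac{h^3\log\log N}{(\log N)^2}.
\]

\begin{theorem}\label{thm:law}
{\rm(i)} There is an absolute constant $C$ such that, for all large $N$ and all $h\ge2$,
\[
\D(\mu_{N,h}\|\nu_{N,h})\le C\Delta_{N,h}.
\]
{\rm(ii)} For every $\eps\in(0,\frac13)$ there is $c_\eps>0$ such that, for all large $N$,
\begin{align*}
\D(\mu_{N,h}\|\nu_{N,h})&\ge c_\eps\Delta_{N,h}&&\text{if } 3\le h\le(\log N)^{1-\eps},\\
\tv(\mu_{N,h},\nu_{N,h})&\ge c_\eps\min\big\{1,\Delta_{N,h}^{1/2}\big\}&&\text{if } h\ge(\log N)^{\eps}.
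\end{align*}
{\rm(iii)} For every sequence $h=h_N\geq2$,
\[
\tv(\mu_{N,h},\nu_{N,h})\to0\quad\Longleftrightarrow\quad h=o\bigg(\frac{(\log N)^{2/3}}{(\log\log N)^{1/3}}\bigg),
\]
and $\tv(\mu_{N,h},\nu_{N,h})\to1$ if and only if $\Delta_{N,h}\to\infty$. Both equivalences remain true if $\nu_{N,h}$ is replaced by the product of the marginals of $\mu_{N,h}$.
\end{theorem}

To compare with Theorem \ref{thm:B}, add an independent uniform variable on $[0,1]$ to a geometric variable of mean $R_N$ and multiply by $\pi/\log N$. The result has density $e^{-x+O((1+x)/\log N)}$, so its Hellinger distance from ${\rm Exp}(1)$ is $O(1/\log N)$. By (i) and Pinsker's inequality, the walks can therefore be coupled with independent ${\rm Exp}(1)$ variables $Y^{(i,j)}$ so that
\[
\P\Big(\max_{i<j}\Big|\frac{\pi}{\log N}\sfL_N^{(i,j)}-Y^{(i,j)}\Big|>\frac{\pi}{\log N}\Big)\le C\Delta_{N,h}^{1/2}.
\]

Our second result extends the Laplace transform part of Theorem \ref{thm:B}. By the lower bound of \cite{CZ23} quoted above, its range of $h$ is optimal up to the constant. A \emph{wedge} is a triple $w=(i;j,k)$ of distinct indices with $j<k$. It represents two pairs having the walk $i$ in common. Let
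\[
J(\beta,\beta'):=2\log\frac43\int_0^1\frac{\beta\beta'}{(1-u\beta)(1-u\beta')}\,du .
\]

\begin{theorem}\label{thm:laplace}
For every $\bar\beta\in(0,1)$ there are $c_0,C>0$ and a sequence $\eps_N\to0$ such that, for all large $N$, all $2\le h\le c_0\log N$ and all $\beta_{i,j}\in[-\bar\beta,\bar\beta]$,
\[
\bigg|\log M^{\boldsymbol\beta}_{N,h}-\sum_{i<j}\log\frac1{1-\beta_{i,j}}-\sum_{(i;j,k)}\frac{J(\beta_{i,j},\beta_{i,k})}{\log N}\bigg|
\le\frac{h^3}{\log N}\bigg(\frac Ch+C\sqrt{\frac h{\log N}}+\eps_N\bigg).
\]
\end{theorem}

In particular, the first half of Theorem \ref{thm:C} holds for all subcritical parameters of either sign. For equal parameters we obtain the following.

\begin{corollary}\label{cor}
{\rm(i)} If $\beta\in(-1,1)$ and $h^3/\log N\to\alpha\in[0,\infty)$, then
\[
M^\beta_{N,h}\,(1-\beta)^{\binom h2}\longrightarrow(4/3)^{\alpha\beta^2/(1-\beta)}.
\]
{\rm(ii)} If $\beta\in(0,1)$ and $h=h_N\ge2$, then \eqref{eq:lognormal} holds if and only if $h=o(\log N)$.
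\end{corollary}

Thus there is no positive critical constant. Even the weak form \eqref{eq:lognormal} of independence fails at $h=\lfloor c\log N\rfloor$ for every $c>0$.

Here is a heuristic for $\Delta_{N,h}$. There are about $h^3/2$ wedges. Both local times of a wedge are of order $k$ with probability about $(k/\log N)^2$. On this event the collisions end by time $e^{O(k)}$, and the common walk changes the joint density by a relative amount of order $1/k$. Each dyadic value of $k\le\log N$ thus contributes $(\log N)^{-2}$ to the relative entropy, and there are of order $\log\log N$ such values. The Laplace transform detects dependence much earlier because, for large $h$, it is dominated by very rare events. That wedges produce a correction of order $h^3/\log N$ there was already observed in \cite{L26}.

The proofs in \cite{LZ24,CZ21,CN25,L26} use chaos expansions. We instead reveal the steps of the walks one at a time. For Theorem \ref{thm:law}, the key point is that almost all the information which a step carries about $\sfL_N^{(i,j)}$ concerns a single bit: whether the pair will collide again. Several of our tools have precedents in other settings. The entropy chain rule was used for Wishart matrices by Bubeck and Ganguly \cite{BG18}, and our test statistic is a multiscale relative of the signed subgraph counts of \cite{BDER16}. For Theorem \ref{thm:laplace} we tilt by a product of two-body solutions, which is a dynamic form of Jastrow's ansatz \cite{J55}. We control the three-body remainder by a bound of Hardy type, in the spirit of \cite{HHLT08}.

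We do not identify the limit of the total variation distance when $\Delta_{N,h}$ has a finite positive limit, nor the largest admissible $c_0$.

\medskip\noindent\textbf{Relations to random polymers.}
Let $\omega_{n,x}$ be independent standard Gaussian variables, let $g=\pi\beta/\log N$ with $\beta\in(0,1)$, and let
\begin{equation}\label{eq:polymer}
\mathcal Z_N:=\E\Big[\exp\sum_{n=1}^N\big(\sqrt g\,\omega_{n,S_n}-g/2\big)\Big].
\end{equation}
Averaging over $\omega$ gives $\mathbb E[\mathcal Z_N^h]=M^\beta_{N,h}$. Corollary \ref{cor} therefore extends the log-normal moment asymptotics from $h=O(\sqrt{\log N})$ to their full range of validity. Theorem \ref{thm:laplace} gives the first correction, also for mixed moments at different temperatures.

\medskip\noindent\textbf{Outline.}
Section \ref{sec:aux} contains the step-by-step description of the system and the random walk estimates. Theorem \ref{thm:law} is proved in Section \ref{sec:law}. Theorem \ref{thm:laplace} and Corollary \ref{cor} are proved in Section \ref{sec:laplace}.

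Throughout, $N$ is large and
\[
\ell:=\log N,\qquad \lg t:=\log(2+t),\qquad\jb x:=1+|x|.
\]
The positive constants $c,C$ may change from line to line and are absolute unless stated otherwise. The symbol $\asymp$ denotes two-sided bounds up to such constants. We often use the entropy inequality
\begin{equation}\label{eq:DV}
\E_\Q[F]\le\D(\Q\|\P)+\log\E_\P[e^F].
\end{equation}

\section{One-step decomposition and auxiliary results}\label{sec:aux}

Let $q_k(x)=\P(S_k=x)$. We use the following standard estimates \cite[Chapter 2]{LL10}. For $k\geq1$ one has $q_k(x)\le Ck^{-1}e^{-c|x|^2/k}$. If $k$ and $x$ have the same parity, the local limit theorem gives $q_k(x)=\frac2{\pi k}e^{-|x|^2/k}+O(k^{-2})$. The letter $\eta$ denotes one of the four unit vectors of $\mathbb Z^2$, and $\overline f:=\frac14\sum_\eta f(\eta)$.

\subsection{Moving one walk at a time}\label{sec:steps}

Order the \emph{steps} $\tau=(n,i)$, $1\le n\le N$, $1\le i\le h$, lexicographically. Put $\xi_\tau=S^{(i)}_n-S^{(i)}_{n-1}$, and let $\cF_\tau$ be generated by the increments strictly before $\tau$. For $\tau=(n,i)$ and $j\ne i$ set $m:=2(N-n)+2$ and
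\[
(x_j,m_j):=\begin{cases}\big(S^{(i)}_{n-1}-S^{(j)}_{n-1},\ m\big),&j>i,\\[2pt] \big(S^{(i)}_{n-1}-S^{(j)}_{n},\ m-1\big),&j<i.\end{cases}
\]
Thus $x_j$ is the current difference of the two walks, and $m_j$ is the number of steps they have left. Given $\cF_\tau$, this difference continues as a simple random walk from $x_j$. By parity, its visits to $0$ at times $1,\dots,m_j$ are exactly the remaining collisions of $i$ and $j$.

Given $S^{(i)}$, the $x_j$ are independent and their point masses are at most $C/n$. Hence, for $f\ge0$ and distinct $j_1,\dots,j_s\neq i$,
\begin{equation}\label{eq:avg}
\E\prod_{a=1}^sf(x_{j_a})\le\bigg(\frac Cn\sum_{|x|\le\sqrt n}f(x)+\sup_{|x|>\sqrt n}f(x)\bigg)^s .
\end{equation}

Let $W=(W^0,W^1,W^2)$ consist of three independent simple random walks from $0$. The \emph{coupled pair} started at $(x,y)$ is
\[
X_t:=x+W^0_{\lceil t/2\rceil}-W^1_{\lfloor t/2\rfloor},\qquad Y_t:=y+W^0_{\lceil t/2\rceil}-W^2_{\lfloor t/2\rfloor}.
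\]
These are two simple random walks which share their odd-numbered increments. We write $\zeta_r:=(X_{2r},Y_{2r})$. Between two steps of walk $i$, every other walk moves exactly once. So, given $\cF_\tau$, the differences of $i$ with $j$ and with $k$ form a coupled pair started at $(x_j,x_k)$.

\subsection{Estimates for one pair}

The coordinates of the walk along the two diagonals are independent one-dimensional simple random walks. For $x=(x',x'')$, the resulting binomial formula gives
\begin{align}
\nabla q_k(x,\eta):=q_{k-1}(x+\eta)-q_k(x)&=q_k(x)\Big(-\frac{2\,x\cdot\eta}k+\frac{(x\cdot\eta)^2-(x\cdot\eta^\perp)^2}{k^2}\Big),\label{eq:grad}\\
\frac{q_{k+2}(x)}{q_k(x)}&=\prod_{\pm}\frac{(k+1)(k+2)}{(k+2)^2-(x'\pm x'')^2}\qquad\text{if }q_k(x)>0.\label{eq:ratio}
\end{align}
Since $|x|\le k$ on the support of $q_k$, \eqref{eq:grad} and the Gaussian bound yield
\begin{equation}\label{eq:gradbound}
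|\nabla q_k(x,\eta)|\le\frac{3|x|}kq_k(x),\qquad\sum_{k=1}^m|\nabla q_k(x,\eta)|\le C\frac{e^{-|x|/\sqrt m}}{\jb x}.
\end{equation}

Let $\cN_m$ be the number of visits of a walk to $0$ at times $1,\dots,m$. For $g\in\mathbb R$ let $U_m(x):=\E_x[e^{g\cN_m}]$ and $z_m:=U_m(0)$. The telescoping identity $e^{g\cN_m}-1=(e^g-1)\sum_{k=1}^m\ind_{\{S_k=0\}}e^{g(\cN_m-\cN_k)}$ shows that
\begin{align}
U_m(x)&=1+(e^g-1)\sum_{k=1}^mq_k(x)z_{m-k},\label{eq:U}\\
d_m(x,\eta)&:=e^{g\ind_{\{x+\eta=0\}}}U_{m-1}(x+\eta)-U_m(x)=(e^g-1)\sum_{k=1}^m\nabla q_k(x,\eta)z_{m-k}.\label{eq:d}
\end{align}
Note that $\overline{d_m(x,\cdot)}=0$. These formulas remain valid for $g=-\infty$. In that case we write
\[
v_m(x)=\P_x(\cN_m=0),\qquad\gamma_m=v_m(0),\qquad\delta_m(x,\eta)
\]
in place of $U_m(x)$, $z_m$, $d_m(x,\eta)$. If $|x|>m$, then $v_m(x)=1$ and $\delta_m(x,\eta)=0$.

\begin{lemma}\label{lem:one}
For $m\ge1$ and $|x|\le m$,
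\begin{equation}\label{eq:v}
v_m(x)\asymp\frac{\lg|x|}{\lg m},\qquad|\delta_m(x,\eta)|\le\frac C{\lg m}\,\frac{e^{-|x|/\sqrt m}}{\jb x}.
\end{equation}
If $m$ is larger than an absolute constant, then also
\begin{equation}\label{eq:1-v}
|\delta_m(x,\eta)|\le C\,(1-v_m(x))\,\frac{1+|x|^2/m}{\jb x\lg(m/\jb x^2)}.
\end{equation}
\end{lemma}

\begin{proof}
Optional stopping for the potential kernel \cite[Section 4.4]{LL10} shows that a walk from $x$ leaves the disc of radius $r\geq|x|+2$ before its next visit to $0$ with probability $\asymp\lg|x|/\lg r$. Taking $r=2m+2$ gives the lower bound on $v_m$. The upper bound is trivial if $|x|>m^{1/3}$. Otherwise take $r=m^{1/3}+2$, and note that the exit time exceeds $m$ with probability $O(m^{-1/3})$.

To bound $\delta_m$, split the sum in \eqref{eq:d} at $k=m/2$. For $k\le m/2$ use \eqref{eq:gradbound} and $\gamma_{m-k}\le C/\lg m$. For $k>m/2$ use $|\nabla q_k|\le C|x|m^{-2}e^{-c|x|^2/m}$ and $\sum_{k\le m}\gamma_k\le Cm/\lg m$.

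For \eqref{eq:1-v}, let $C_1$ be a large absolute constant. If $|x|^2\le C_1m$, the local limit theorem gives
\[
1-v_m(x)\ge\gamma_m\sum_{k=1}^mq_k(x)\ge c\,\frac{\lg(m/\jb x^2)}{\lg m},
\]
and \eqref{eq:1-v} follows from \eqref{eq:v}. If $|x|^2>C_1m$, $k+2\le m$ and $q_k(x)>0$, then by \eqref{eq:ratio}
\[
\frac{q_{k+2}(x)}{q_k(x)}\ge\Big(\frac{k+1}{k+2}\Big)^2\Big(1+\frac{2C_1}{k+2}\Big)\ge\frac{k+2}k .
\]
Hence $k^{-1}q_k(x)\gamma_{m-k}$ is nondecreasing along each parity class of $k\le m$. Its sum over $k\le m$ is thus at most $C$ times its sum over $m/2\le k\le m$. This gives
\[
|\delta_m(x,\eta)|\le3|x|\sum_{k=1}^m\frac{q_k(x)\gamma_{m-k}}k\le\frac{C|x|}m(1-v_m(x)).\qedhere
\]
\end{proof}

\subsection{Estimates for two pairs with a common walk}

Put
\[
V_r(x,y):=\frac1{(\jb x+\sqrt r)(\jb y+\sqrt r)},\qquad V:=V_0,\qquad\rho=\rho(x,y):=\max\{\jb x,\jb y\}.
\]

\begin{lemma}\label{lem:avg}
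For the coupled pair started at $(x,y)$ and all $r\ge0$,
\[
\|V(\zeta_r)\|_{L^{3/2}}\le CV_r(x,y),\qquad\E\big[\rho(\zeta_r)^{-1}\big]\le C\rho(x,y)^{-1}.
\]
\end{lemma}

\begin{proof}
With $\kappa=1+\sqrt r$, the triangle inequality gives
\[
\frac{\jb x+\sqrt r}{\jb{X_{2r}}}\le1+\frac\kappa{\jb{X_{2r}}}\Big(1+\frac{|X_{2r}-x|}\kappa\Big),
\]
and likewise for $Y$. Given $W^0$, the variables $\kappa/\jb{X_{2r}}$ and $\kappa/\jb{Y_{2r}}$ are independent. They have bounded conditional moments of order $7/4$, because $q_r\le C\kappa^{-2}$. The variables $|X_{2r}-x|/\kappa$ and $|Y_{2r}-y|/\kappa$ are bounded in every $L^p$ with $p<\infty$. H\"older's inequality gives the first claim. It also gives $\E\jb{X_{2r}}^{-1}\le C/\jb x$ and $\E\jb{Y_{2r}}^{-1}\le C/\jb y$, which imply the second.
\end{proof}

\begin{lemma}\label{lem:cov}
Let $m\ge2$ and $m',m''\in\{m-1,m\}$. For the coupled pair started at $(x,y)$, let $K$ be the covariance of the indicators of $\{X_t\ne0,\,1\le t\le m'\}$ and $\{Y_t\ne0,\,1\le t\le m''\}$. Then
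\begin{align}
|K|&\le\frac C{\lg^2m}\,e^{-(|x|+|y|)/\sqrt m}\,\lg(m/\rho^2),\label{eq:K1}\\
|K|&\le\frac C{\lg^2m}\,(\lg\rho+\lg\lg m).\label{eq:K2}
\end{align}
\end{lemma}

\begin{proof}
Consider the Doob martingales of the two indicators. At even times their increments are conditionally independent. At time $2r+1\le m'$, the first has increment $\delta_{m'-2r}(X_{2r},W^0_{r+1}-W^0_r)$ if $X$ has avoided $0$ at times $1,\dots,2r$, and increment $0$ otherwise. The second is analogous. Let $\mathcal A_r$ be the event that both walks avoid $0$ at times $1,\dots,2r$. By \eqref{eq:v},
\begin{equation}\label{eq:Ksum}
|K|\le\sum_{0\le r<m/2}\frac C{\lg^2(m-2r)}\,\E\Big[\ind_{\mathcal A_r}V(\zeta_r)\,e^{-(|X_{2r}|+|Y_{2r}|)/\sqrt m}\Big].
\end{equation}
The variable $\exp((|X_{2r}-x|+|Y_{2r}-y|)/\sqrt m)$ is bounded in $L^3$. By H\"older's inequality and Lemma \ref{lem:avg}, the expectation in \eqref{eq:Ksum} is therefore at most $Ce^{-(|x|+|y|)/\sqrt m}V_r(x,y)$. Moreover,
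\[
\sum_{r\le m/4}V_r\le\sum_{r\le m/4}\frac1{(1+\sqrt r)(\rho+\sqrt r)}\le C\lg(m/\rho^2),\qquad\sum_{m/4<r<m/2}\frac{V_r}{\lg^2(m-2r)}\le\frac C{\lg^2m}.
\]
This proves \eqref{eq:K1}.

We now feed this bound back into \eqref{eq:Ksum}. By \eqref{eq:v}, and by \eqref{eq:K1} with $m=2s$,
\[
\P(\mathcal A_s)\le C\Big(\frac{\lg^2\rho}{\lg^2s}+\frac1{\lg s}\Big).
\]
The Markov property of $\zeta$ at $s=\lfloor r/2\rfloor$ and Lemma \ref{lem:avg} give
\[
\E[\ind_{\mathcal A_r}V(\zeta_r)]\le\frac C{1+r}\min\Big\{1,\frac{\lg^2\rho}{\lg^2r}+\frac1{\lg r}\Big\}.
\]
The sum of this over $r\le m/4$ is at most $C(\lg\rho+\lg\lg m)$. The terms $r>m/4$ are bounded as before, and \eqref{eq:K2} follows.
\end{proof}

\section{Entropy estimates and proof of Theorem \ref{thm:law}}\label{sec:law}

In Section \ref{sec:bits} we replace the local times by non-collision indicators. In Sections \ref{sec:onestep} and \ref{sec:sum} we bound the overlap between the information that different indicators carry about one step. In Section \ref{sec:test} we construct a statistic that detects the dependence. We drop the subscripts from $\mu$, $\nu$ and $\Delta$. Shannon entropy and mutual information are denoted by $H$ and $I$, and $\Phi(t):=-t\log t-(1-t)\log(1-t)$.

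\subsection{Reduction to non-collision indicators}\label{sec:bits}

Let $G_m:=\sum_{t=0}^mq_t(0)$, $G:=G_{2N}=1+R_N$ and $p:=1/G$. Each marginal of $\nu$ gives mass $p(1-p)^k$ to $k$, and has the same mean as the corresponding marginal of $\mu$. With $\mathbf L=(\sfL^{(i,j)}_N)_{i<j}$ it follows that
\begin{equation}\label{eq:maxent}
\D(\mu\|\nu)=\binom h2G\,\Phi(p)-H(\mathbf L).
\end{equation}
For $\tau=(n,i)$ and $j\ne i$, let $B_j$ be the indicator that $i$ and $j$ do not collide at any of the times $n,\dots,N$. Then $\P(B_j=1\,|\,\cF_\tau)=v_{m_j}(x_j)$. Put $\mathbf B=(B_j)_{j\neq i}$ and
\[
\mathcal R_\tau:=\sum_{j\ne i}I(B_j;\xi_\tau\,|\,\cF_\tau)-I(\mathbf B;\xi_\tau\,|\,\cF_\tau).
\]

\begin{proposition}\label{prop:bits}
We have $\D(\mu\|\nu)\le Ch^2\ell^{-2}+\sum_\tau\mathcal R_\tau$.
\end{proposition}

\begin{proof}
The vector $\mathbf L$ is a function of the increments, and $\mathbf B$ is determined by $\mathbf L$ and $\cF_\tau$. The chain rule therefore gives
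\[
H(\mathbf L)=\sum_\tau I(\mathbf L;\xi_\tau\,|\,\cF_\tau)\ge\sum_\tau I(\mathbf B;\xi_\tau\,|\,\cF_\tau)=\binom h2\mathcal I-\sum_\tau\mathcal R_\tau .
\]
Here $\mathcal I$ is the sum of the $2N$ terms $I(B_j;\xi_\tau\,|\,\cF_\tau)$ that belong to one pair. If $S$ is the difference walk of that pair, then
\[
\mathcal I=\sum_{t=1}^{2N}\E\Big[\Phi\big(v_{2N-t+1}(S_{t-1})\big)-\ind_{\{S_t\ne0\}}\Phi\big(v_{2N-t}(S_t)\big)\Big]=\sum_{t=0}^{2N}q_t(0)\,\Phi(\gamma_{2N-t}),
\]
because the sum telescopes and $v_0\equiv1$. By \eqref{eq:maxent}, it remains to show that $G\Phi(p)-\mathcal I\le C\ell^{-2}$.

At $x=0$ and $g=-\infty$, formula \eqref{eq:U} reads
\begin{equation}\label{eq:last}
\sum_{t=0}^kq_t(0)\gamma_{k-t}=1 .
\end{equation}
Using this with $k=2N$, and bounding relative entropy by the $\chi^2$ divergence, we get
\begin{equation}\label{eq:gap}
G\Phi(p)-\mathcal I=\sum_{t=0}^{2N}q_t(0)\,\D\big({\rm Ber}(\gamma_{2N-t})\,\|\,{\rm Ber}(p)\big)\le C\ell\sum_{t=0}^{2N}q_t(0)(\gamma_{2N-t}-p)^2 .
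\end{equation}
By monotonicity of $\gamma$, \eqref{eq:last} gives $G_k\gamma_k\le1$. With $2k$ in place of $k\geq1$ it gives
\[
1\le G_k\gamma_k+\frac Ck\sum_{t<k}\gamma_t\le G_k\gamma_k+\frac C{\lg k}.
\]
Hence $|\gamma_k-1/G_k|\le C/\lg^2k$. Since $G-G_k\le C\lg(N/(k+1))$ for $k\le2N$, we obtain
\[
|\gamma_k-p|\le C\,\frac{\lg(N/(k+1))}{\lg^2k}.
\]
In the last sum of \eqref{eq:gap}, the terms $t\le N$ thus contribute $O(\ell^{-3})$. The remaining terms contribute at most $\frac CN\sum_{k<N}\lg^2(N/(k+1))/\lg^4k=O(\ell^{-4})$.
\end{proof}

\subsection{The overlap in one step}\label{sec:onestep}

Fix $\tau=(n,i)$, write $v_j=v_{m_j}(x_j)$, and define
\[
a_j(\eta):=\delta_{m_j}(x_j,\eta)\,\frac{B_j-v_j}{v_j(1-v_j)},\qquad\alpha_j:=\max_\eta|a_j(\eta)|,
\]
with $a_j:=0$ if $v_j=1$. Then $1+a_j(\eta)$ is the ratio $\P(B_j=b\,|\,\cF_\tau,\xi_\tau=\eta)/\P(B_j=b\,|\,\cF_\tau)$ evaluated at $b=B_j$. In particular, $\overline{a_j}=0$ and $-1\le a_j\le3$. Let $\Sigma_r$ be the $r$-th elementary symmetric polynomial in the $\alpha_j$, $j\neq i$.

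\begin{lemma}\label{lem:onestep}
We have
\[
\mathcal R_\tau\le C\,\E[\Sigma_2]\qquad\text{and}\qquad\mathcal R_\tau\le\sum_{j<k}\E\big[\,\overline{a_ja_k}\,\big]+C\,\E[\Sigma_3].
\]
\end{lemma}

\begin{proof}
Let $Z:=\overline{\prod_j(1+a_j)}$, and let $\mathsf p$ be the conditional law of $\xi_\tau$ given $\cF_\tau$ and $\mathbf B$. Jensen's inequality under $\mathsf p$ gives
\[
\mathcal R_\tau=\E\log\frac{\prod_j(1+a_j(\xi_\tau))}{4\,\mathsf p(\xi_\tau)}\le\E\log Z .
\]
We bound $\log Z$ pointwise. Suppose first that $\Sigma_1\le9$. Use $\log Z\le Z-1$ and expand the product. The linear term vanishes, and the terms of degree at least three sum to at most $\sum_{r\geq3}\Sigma_r\le e^{9}\Sigma_3$. Since $\Sigma_3\le\Sigma_1\Sigma_2$, both bounds hold in this case.

If $\Sigma_1>9$, then $\alpha_j\le3$ implies
\[
\Sigma_2\ge\tfrac12\Sigma_1(\Sigma_1-3)\ge\Sigma_1,\qquad\Sigma_3\ge\tfrac13\Sigma_2(\Sigma_1-6)\ge\Sigma_2 .
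\]
Hence $\log Z\le\Sigma_1\le\Sigma_2\le\sum_{j<k}\overline{a_ja_k}+2\Sigma_3$.
\end{proof}

\subsection{Summation over time scales}\label{sec:sum}

\begin{proposition}\label{prop:sum}
If $h\le\ell^2$, then $\sum_\tau\mathcal R_\tau\le C\Delta$.
\end{proposition}

\begin{proof}
If $n>N-N^{1/4}$, then $\P(B_j=0)\le CN^{-3/4}$, so $\mathcal R_\tau\le\sum_jH(B_j)\le Ch\ell N^{-3/4}$. These steps contribute $O(h^2\ell N^{-1/2})$ in total.

From now on $n\le N-N^{1/4}$, so that $\lg m\asymp\ell$. Put $\chi(x):=\lg(m/\jb x^2)$. By Lemma \ref{lem:one},
\begin{equation}\label{eq:alpha}
\alpha_j\le\frac C{\jb{x_j}}\bigg(\frac{B_j}{\lg|x_j|}+(1-B_j)\frac{1+|x_j|^2/m}{\chi(x_j)}\bigg).
\end{equation}
Let $K_{jk}:={\rm Cov}(B_j,B_k\,|\,\cF_\tau)$. By Section \ref{sec:steps}, Lemma \ref{lem:cov} applies to $K_{jk}$. Since $\frac1{v(1-v)}=\frac1v+\frac1{1-v}$, Lemma \ref{lem:one} also gives
\begin{equation}\label{eq:signed}
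\big|\E[\,\overline{a_ja_k}\,|\,\cF_\tau]\big|\le C\psi(x_j)\psi(x_k)|K_{jk}|,\qquad\psi(x):=\frac1{\jb x}\bigg(\frac1{\lg|x|}+\frac{1+|x|^2/m}{\chi(x)}\bigg).
\end{equation}
We always have $|x_j|\le2n$. For $n\le N^{1/4}$ this implies $|x_j|^2\le m$ and $\chi(x_j)\asymp\ell$.

\smallskip\noindent\emph{Early steps: $n\le\ell^8$.}
We use the first bound of Lemma \ref{lem:onestep}. Here $v_j\le C\lg|x_j|/\ell$ by \eqref{eq:v}, and $|K_{jk}|\le C\ell^{-2}\log\ell$ by \eqref{eq:K2}. So \eqref{eq:alpha} and \eqref{eq:avg} give
\[
\E[\alpha_j\alpha_k]\le\frac C{\ell^2}\,\E\bigg[V(x_j,x_k)\Big(1+\frac{\log\ell}{\lg|x_j|\,\lg|x_k|}\Big)\bigg]\le\frac C{\ell^2n}\Big(1+\frac{\log\ell}{\lg^2n}\Big).
\]
The sum over $n\le\ell^8$ and over all wedges is at most $C\Delta$.

For $n>\ell^8$ we use the second bound of Lemma \ref{lem:onestep}.

\smallskip\noindent\emph{Cubic terms.}
The maximal inequality $1-v_j\le Ce^{-c|x_j|^2/m}$ and \eqref{eq:alpha} imply $\E[\alpha_j^3\,|\,\cF_\tau]\le C\jb{x_j}^{-3}$. By the conditional H\"older inequality and \eqref{eq:avg}, $\E[\Sigma_3]\le Ch^3n^{-3/2}$. The sum over $i$ and $n>\ell^8$ is at most $Ch^4\ell^{-4}\le Ch^3\ell^{-2}$.

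\smallskip\noindent\emph{Quadratic terms, $\ell^8<n\le N^{1/4}$.}
Here $\psi(x_j)\le C/(\jb{x_j}\lg|x_j|)$, and $|K_{jk}|\le C\ell^{-2}\lg n$ by \eqref{eq:K2}. By \eqref{eq:signed} and \eqref{eq:avg},
\[
\big|\E[\,\overline{a_ja_k}\,]\big|\le\frac C{\ell^2\,n\lg n},
\]
whose sum over $n$ is at most $C\ell^{-2}\log\ell$.

\smallskip\noindent\emph{Quadratic terms, $N^{1/4}<n\le N-N^{1/4}$.}
We use \eqref{eq:K1}, together with $\lg(m/\rho^2)\le\sqrt{\chi(x_j)\chi(x_k)}$. The exponential in \eqref{eq:K1} absorbs the factors $1+|x|^2/m$. So the bound in \eqref{eq:signed} is at most $C\ell^{-2}f(x_j)f(x_k)$, where
\[
f(x):=\frac1{\jb x}\bigg(\frac{\sqrt\ell}{\lg|x|}+\frac1{\sqrt{\chi(x)}}\bigg).
\]
For $|x|\le\sqrt n$ we have $\chi(x)\ge c\lg(m/n)$. For $|x|>\sqrt n$ we have $\jb x^2\chi(x)\ge c\,n\lg(m/n)$. Since $\lg n\asymp\ell$, \eqref{eq:avg} gives
\[
\big|\E[\,\overline{a_ja_k}\,]\big|\le\frac C{\ell^2n}\Big(\frac1\ell+\frac1{\lg(m/n)}\Big).
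\]
As $m\ge N$ for $n\le N/2$, the sum over $n$ is again at most $C\ell^{-2}\log\ell$. There are fewer than $h^3$ wedges, and the proposition follows.
\end{proof}

\subsection{Detecting the dependence}\label{sec:test}

\begin{lemma}\label{lem:covlower}
If $4/\ell\le\lambda\le\ell^{-1/2}$, then ${\rm Cov}\big(e^{-\lambda\sfL_N^{(1,2)}},e^{-\lambda\sfL_N^{(1,3)}}\big)\ge c/(\lambda\ell^2)$.
\end{lemma}

\begin{proof}
The covariance equals the variance of $\E[e^{-\lambda\sfL_N^{(1,2)}}\,|\,S^{(1)}]$. The variables $\Psi_n:=\xi_{(n,1)}\cdot S^{(1)}_{n-1}$, $2\le n\le N$, are centred and orthogonal, with $\E\Psi_n^2=(n-1)/2$. By Bessel's inequality, the covariance is at least
\begin{equation}\label{eq:bessel}
\sum_{n=2}^N\frac2{n-1}\,\E\big[e^{-\lambda\sfL_N^{(1,2)}}\Psi_n\big]^2 .
\end{equation}
Take $g=-\lambda$, $x=S^{(1)}_{n-1}-S^{(2)}_{n-1}$ and $m=2(N-n)+2$. By \eqref{eq:grad}, the average of $\eta\,\nabla q_k(x,\eta)$ over $\eta$ is $-xq_k(x)/k$. The Markov property and \eqref{eq:d} then give
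\[
\E\big[e^{-\lambda\sfL_N^{(1,2)}}\Psi_n\big]=(1-e^{-\lambda})\,\E\Big[e^{-\lambda\sfL^{(1,2)}_{n-1}}\,\big(x\cdot S^{(1)}_{n-1}\big)\sum_{k=1}^m\frac{q_k(x)}k\,z_{m-k}\Big].
\]
The symmetry $(S^{(1)},S^{(2)})\mapsto(-S^{(2)},-S^{(1)})$ preserves the difference of the walks. So we may replace $x\cdot S^{(1)}_{n-1}$ by $|x|^2/2$, which makes the integrand nonnegative.

If $\cN_{2N}>1/\lambda$, then each of the first $\lfloor1/\lambda\rfloor+1$ excursions from $0$ has length at most $2N$. Therefore
\[
z_{m-k}\ge z_{2N}\ge e^{-1}\big(1-e^{-\gamma_{2N}/\lambda}\big)\ge\frac c{\lambda\ell}.
\]
Now let $2\le n\le e^{1/\lambda}$, so that $n\le N^{1/4}$. The event $\{x\ne0\}$ has probability at least $3/4$, and on it $|x|^2\sum_{k\le m}q_k(x)/k\ge c$ by the local limit theorem. Since $\lambda R_{n-1}\le C$, Markov's inequality shows that $\lambda\sfL^{(1,2)}_{n-1}\le 4C$ with probability at least $3/4$. Hence $\E[e^{-\lambda\sfL_N^{(1,2)}}\Psi_n]\ge c/\ell$ for these $n$, and \eqref{eq:bessel} is at least $c/(\lambda\ell^2)$.
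\end{proof}

Fix $\eps\in(0,\frac13)$. In the lower bounds that follow, constants may depend on $\eps$. Let $\lambda_*:=\ell^{-1+\eps/4}$, and let $\Lambda$ be the set of integer powers of two in $[4/\ell,\lambda_*]$. Thus $|\Lambda|\asymp\log\ell$. Let $\phi_\lambda(s)$ be the function $e^{-\lambda s}$ minus its mean under the geometric law. For an array $(s_{ij})$ indexed by unordered pairs, define
\[
T:=\sum_{i=1}^hT_i,\qquad T_i:=\sum_{\substack{j<k\\ j,k\neq i}}\ \sum_{\lambda\in\Lambda}\lambda\,\phi_\lambda(s_{ij})\phi_\lambda(s_{ik}).
\]

\begin{proposition}\label{prop:test}
For $3\le h\le\ell$ we have $\E_\nu T=0$, $\E_\mu T\ge c\Delta$, and
\[
\log\E_\nu[e^{\theta T}]\le C\theta^2\Delta\qquad\text{whenever }|\theta|\le\theta_*:=\ell^{1-3\eps/8}/h .
\]
\end{proposition}

\begin{proof}
The first claim is clear. Under $\mu$, the mean of $\phi_\lambda(s_{ij})\phi_\lambda(s_{ik})$ is the covariance of Lemma \ref{lem:covlower} plus a square. Hence $\E_\mu T\ge ch^3|\Lambda|\ell^{-2}\geq c\Delta$.

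Under the geometric law, $0\le\E[\phi_\lambda\phi_{\lambda'}]\le\E[e^{-(\lambda+\lambda')s}]\le C/((\lambda+\lambda')\ell)$. The summands of $T_i$ indexed by different pairs $j<k$ are orthogonal under $\nu$. Therefore
\[
\E_\nu T_i^2\le\frac{Ch^2}{\ell^2}\sum_{\lambda,\lambda'\in\Lambda}\frac{\lambda\lambda'}{(\lambda+\lambda')^2}\le\frac{C\Delta}h .
\]
Let $\Upsilon$ be the maximum of $1$ and the numbers $h^{-1}(\sum_{j\neq i}\phi_\lambda(s_{ij}))^2$, $\lambda\in\Lambda$. Hoeffding's inequality gives $\nu(\Upsilon>u)\le2|\Lambda|e^{-2u}$ for $u\ge1$. Since
\[
2T_i=\sum_{\lambda}\lambda\Big[\Big(\sum_j\phi_\lambda(s_{ij})\Big)^2-\sum_j\phi_\lambda(s_{ij})^2\Big],
\]
we have $|T_i|\le\lambda_*h\Upsilon$, and so $|\theta T_i|\le\ell^{-\eps/8}\Upsilon$. Splitting according to whether $\Upsilon\le\ell^{\eps/8}$, we find
\[
\E_\nu\big[T_i^2e^{2|\theta T_i|}\big]\le e^2\,\E_\nu T_i^2+h^2\,\E_\nu\big[\Upsilon^2e^\Upsilon;\Upsilon>\ell^{\eps/8}\big]\le\frac{C\Delta}h .
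\]
As $\E_\nu T_i=0$, it follows that $\E_\nu e^{2\theta T_i}\le1+C\theta^2\Delta/h$. Each coordinate of the product measure $\nu$ appears in exactly two of the $T_i$. Finner's generalised H\"older inequality \cite{F92} thus gives $\E_\nu e^{\theta T}\le\prod_i(\E_\nu e^{2\theta T_i})^{1/2}$, which completes the proof.
\end{proof}

\subsection{Final step}

\begin{proof}[Proof of Theorem \ref{thm:law}]
(i) For $h\le\ell^2$, combine Propositions \ref{prop:bits} and \ref{prop:sum}. For $h>\ell^2$, \eqref{eq:maxent} gives $\D(\mu\|\nu)\le Ch^2\log\ell\le C\Delta$.

(ii) If $3\le h\le\ell^{1-\eps}$, then $\theta_*\ge1$. By \eqref{eq:DV} and Proposition \ref{prop:test}, $\D(\mu\|\nu)\ge(c\theta-C\theta^2)\Delta$ for $\theta\in[0,1]$. A small fixed $\theta$ gives the first claim.

Next let $h\ge\ell^\eps$ and $\Delta\le2$, and put $\widetilde T:=T/\sqrt\Delta$. Since $\theta_*\sqrt\Delta\ge\ell^{\eps/8}$,
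\begin{equation}\label{eq:subg}
\E_\nu e^{t\widetilde T}\le e^{Ct^2}\qquad\text{for }|t|\le\ell^{\eps/8}.
\end{equation}
Let $\varphi=d\mu/d\nu$. For $y\ge0$, Young's inequality gives
\[
y|\varphi-1|\le(\varphi\log\varphi-\varphi+1)+y^2e^y .
\]
Apply this with $y=a\sqrt\Delta\,|\widetilde T|\ind_{\{|\widetilde T|>b\}}$, where $a,b>0$. Using (i), we obtain
\[
c\sqrt\Delta\le\E_\nu[\widetilde T(\varphi-1)]\le2b\,\tv(\mu,\nu)+\frac{C\sqrt\Delta}a+a\sqrt\Delta\;\E_\nu\big[\widetilde T^2e^{2a|\widetilde T|};|\widetilde T|>b\big].
\]
Choose first $a$ and then $b$ large. By \eqref{eq:subg}, the last two terms then sum to at most $c\sqrt\Delta/2$ for all large $N$. Hence $\tv(\mu,\nu)\ge c\sqrt\Delta/(4b)$.

Let $h_0$ be the least $h$ with $\Delta_{N,h}\ge1$. Then $h_0\ge\ell^\eps$ and $\Delta_{N,h_0}\le2$. Discarding walks cannot increase total variation distance, so the bound at $h_0$ covers all $h\ge h_0$.

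(iii) Let $\bar\mu$ be the product of the marginals of $\mu$, and let $\nu'$ denote either $\nu$ or $\bar\mu$. Since $\D(\mu\|\nu)=\D(\mu\|\bar\mu)+\D(\bar\mu\|\nu)$, part (i) gives $\D(\mu\|\nu')\le C\Delta$. The inequalities of Pinsker and Bretagnolle--Huber yield
\[
\tv(\mu,\nu')\le\min\big\{C\sqrt\Delta,\ 1-\tfrac12e^{-C\Delta}\big\}.
\]
So the distance tends to $0$ if $\Delta\to0$, and it can tend to $1$ only if $\Delta\to\infty$.

By (i) with two walks, $\D(\bar\mu\|\nu)\le Ch^2\ell^{-2}\log\ell$, which tends to $0$ uniformly over $h\le h_0$. Together with (ii) and monotonicity in $h$, this shows that $\tv(\mu,\nu')$ stays away from $0$ along any subsequence on which $\Delta$ does.

Finally, suppose that $\Delta\to\infty$. Form $\lfloor h/h_0\rfloor\to\infty$ disjoint groups of $h_0$ walks. The arrays of local times within the groups are i.i.d.\ under both $\mu$ and $\nu'$. For one group there is an event whose probabilities under the two measures differ by at least $c$. By Chebyshev's inequality, the fraction of groups in which this event occurs separates $\mu$ from $\nu'$ with probability tending to one.
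\end{proof}

\section{Change of measure and proof of Theorem \ref{thm:laplace}}\label{sec:laplace}

In this section constants depend on $\bar\beta$ but not on $c_0$, and $h\le c_0\ell$ with $c_0\le1$ small. The measure $\P$ is the uniform law on $h$-tuples of paths of length $N$. We first remove the two-body interactions by a change of measure. We then estimate the three-body remainder under an arbitrary measure, in terms of its entropy.

\subsection{Removing the two-body interactions}

Let $g=\pi\beta/\ell$ with $|\beta|\le\bar\beta$. Iterating \eqref{eq:U} gives
\[
z_{2n+1}=z_{2n}=1+\sum_{r\ge1}(e^g-1)^r\sum_{\substack{n_1,\dots,n_r\ge1\\n_1+\dots+n_r\le n}}\ \prod_{a=1}^rq_{2n_a}(0).
\]
For $n\le N$, the inner sum lies between $R_{\lfloor n/r\rfloor}^r$ and $R_N^r$. If also $n\ge N/3$, these differ by at most $CrR_N^{r-1}\lg r$. Since $(e^g-1)R_N=\beta+O(1/\ell)$, we conclude that
\begin{equation}\label{eq:z}
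z_m\le C\quad(m\le2N),\qquad z_m=\frac1{1-\beta}+O(1/\ell)\quad(N\le m\le2N).
\end{equation}
Moreover, $U_m(x)\ge e^{-|g|G}\ge c$ for $m\le2N$, by Jensen's inequality.

Put
\[
g_{ij}:=\frac{\pi\beta_{i,j}}\ell,\qquad\cH:=\sum_{i<j}g_{ij}\sfL_N^{(i,j)},\qquad M_0:=\prod_{i<j}\E\big[e^{g_{ij}\sfL_N^{(i,j)}}\big].
\]
By \eqref{eq:z},
\begin{equation}\label{eq:M0}
\log M_0=-\sum_{i<j}\log(1-\beta_{i,j})+O(h^2/\ell).
\end{equation}
This settles the case $h=2$, so assume $h\geq3$.

At the step $\tau=(n,i)$, the Doob martingale of $\exp(g_{ij}\sfL_N^{(i,j)})$ is multiplied by $1+b_j(\xi_\tau)$, where $b_j(\eta):=d_{m_j}(x_j,\eta)/U_{m_j}(x_j)$ is computed with $g=g_{ij}$. By \eqref{eq:gradbound}, \eqref{eq:d} and \eqref{eq:z},
\begin{equation}\label{eq:b}
\overline{b_j}=0,\qquad|b_j(\eta)|\le\frac C{\ell\jb{x_j}}.
\end{equation}
Let $Z_\tau:=\overline{\prod_{j\ne i}(1+b_j)}$ and $\Xi:=\sum_\tau\log Z_\tau$. Let $\widetilde\P$ be the probability measure under which, given $\cF_\tau$, the increment $\xi_\tau$ equals $\eta$ with probability $\prod_j(1+b_j(\eta))/(4Z_\tau)$. Multiplying over all steps gives $e^\cH=M_0\,e^\Xi\,d\widetilde\P/d\P$. Consequently, for every probability measure $\Q$,
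\begin{equation}\label{eq:identity}
\E_\Q\cH-\D(\Q\|\P)=\log M_0+\E_\Q\Xi-\D(\Q\|\widetilde\P).
\end{equation}

For a wedge $w=(i;j,k)$ define
\[
A_w:=\sum_{n=1}^NV(x_j,x_k),\qquad\Gamma_w:=\ell^2\sum_{n=1}^N\overline{b_jb_k},
\]
where the $n$-th summands are evaluated at the step $(n,i)$. By \eqref{eq:b}, $\sum_j\max_\eta|b_j(\eta)|\le Ch/\ell\le\frac12$ if $c_0$ is small. Expanding the product in $Z_\tau$, and then the logarithm, we obtain
\begin{equation}\label{eq:Xi}
\Big|\Xi-\ell^{-2}\sum_w\Gamma_w\Big|\le\frac{Ch}{\ell^3}\sum_wA_w,\qquad|\Gamma_w|\le CA_w .
\end{equation}

\subsection{The three-body remainder}

Fix $w=(i;j,k)$. The values of $(x_j,x_k)$ at the steps $(r+1,i)$, $0\le r<N$, form the chain $\zeta_r$ of Section \ref{sec:steps}. Both components of its starting point $\zeta_0$ have norm at most one. We can write
\[
A_w=\sum_{r<N}V(\zeta_r),\qquad\Gamma_w=\sum_{r<N}F_r(\zeta_r),
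\]
with deterministic functions $F_r$ satisfying $|F_r|\le CV$. Let $J_w:=J(\beta_{i,j},\beta_{i,k})$.

\begin{lemma}\label{lem:mean}
Uniformly in the parameters and in $\zeta_0$, we have $\E[\Gamma_w\,|\,\zeta_0]=J_w\ell+o(\ell)$.
\end{lemma}

\begin{proof}
We work conditionally on $\zeta_0$. Fix a small $\kappa>0$. By Lemma \ref{lem:avg}, the terms with $r\notin[N^\kappa,N^{1-\kappa}]$ contribute $O(\kappa\ell+1)$.

Let $r=N^u$ with $u\in[\kappa,1-\kappa]$, and let $|x|/\sqrt r$ lie in a fixed compact subset of $(0,\infty)$. The local limit theorem, the Gaussian bound and \eqref{eq:grad} give, uniformly,
\[
\sum_{k\le N/2}q_k(x)=\frac{(1-u)\ell}\pi+O(1),\qquad\sum_{k\le N/2}\nabla q_k(x,\eta)=-\frac2\pi\,\frac{x\cdot\eta}{|x|^2}+o(r^{-1/2}).
\]
For the second formula we used $\sum_kq_k(x)/k\sim1/(\pi|x|^2)$ and $|x|^2\sum_kq_k(x)/k^2=O(|x|^{-2})$. The corresponding sums of absolute values over $N/2<k\le2N$ are $O(1)$ and $O(|x|/N)$. Insert these estimates and \eqref{eq:z} into \eqref{eq:U} and \eqref{eq:d}. For $x_j=x$ and $\beta=\beta_{i,j}$ we get
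\[
U_{m_j}(x)=\frac{1-u\beta}{1-\beta}+o(1),\qquad\ell\,b_j(\eta)=-\frac{2\beta}{1-u\beta}\,\frac{x\cdot\eta}{|x|^2}+o(r^{-1/2}).
\]
With $\beta'=\beta_{i,k}$, and $y$ in the same range as $x$, it follows that
\[
rF_r(x,y)=\frac{2\beta\beta'}{(1-u\beta)(1-u\beta')}\,\frac{r\,x\cdot y}{|x|^2|y|^2}+o(1).
\]

By Lemma \ref{lem:avg}, $rF_r(\zeta_r)$ is bounded in $L^{3/2}$, hence uniformly integrable. Also $\zeta_r/\sqrt r$ converges in law to a jointly Gaussian pair $(\mathsf X,\mathsf Y)$ of standard planar vectors with cross-covariance $\frac12{\rm Id}$. Writing $|\mathsf X|^{-2}=\int_0^\infty e^{-s|\mathsf X|^2}ds$, and similarly for $\mathsf Y$, we compute
\[
\E\frac{\mathsf X\cdot\mathsf Y}{|\mathsf X|^2|\mathsf Y|^2}=\int_0^\infty\!\!\int_0^\infty\frac{ds\,dt}{(1+2s+2t+3st)^2}=\int_0^\infty\frac{dt}{(1+2t)(2+3t)}=\log\frac43 .
\]
Thus
\[
\E F_r(\zeta_r)=\frac1r\bigg(\frac{2\log(4/3)\,\beta\beta'}{(1-u\beta)(1-u\beta')}+o(1)\bigg).
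\]
Sum over $r$, let $N\to\infty$, and then let $\kappa\to0$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $\Q$ be any law of the three walks of $w$, and let $D_w$ be its relative entropy with respect to their law under $\P$. Then, with $\eps_N\to0$ depending only on $\bar\beta$,
\[
\E_\Q A_w\le C(\ell+D_w),\qquad\big|\E_\Q\Gamma_w-J_w\ell\big|\le C\sqrt{D_w(\ell+D_w)}+\eps_N\ell .
\]
\end{lemma}

\begin{proof}
Since $\rho^{-1}\le V^{1/2}$, Lemma \ref{lem:avg} shows that, from any starting point $(x,y)$,
\[
\sum_{r\ge1}\E\big[V(\zeta_r)\rho(\zeta_r)^{-1}\big]\le C\sum_{r\ge1}r^{-3/4}\big(\rho(x,y)+\sqrt r\big)^{-3/2}\le C\rho(x,y)^{-1}.
\]
Expand the product below. Apply the second bound of Lemma \ref{lem:avg} after the last selected time, and then the preceding estimate at each selected time, going backwards. For a small constant $\theta_0\in(0,1)$ this gives
\[
\E\Big[\rho(\zeta_{N-1})^{-1}\prod_{r=1}^{N-1}\big(1+\theta_0V(\zeta_r)\big)\Big]\le C\sum_{s\ge0}(C\theta_0)^s\le C .
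\]
We have $\rho(\zeta_{N-1})\le CN$, $V\le1$ and $e^{\theta_0V/2}\le1+\theta_0V$. Hence $\E e^{\theta_0A_w/2}\le CN$, and the first claim follows from \eqref{eq:DV}.

For the second claim, consider the Doob martingale of $\mathcal M:=\Gamma_w-\E[\Gamma_w\,|\,\zeta_0]$ in the filtration generated by $\zeta_0$ and $W$. Revealing $W_{r+1}-W_r$ multiplies the law of $W_{r+s}-W_r$ by a density. This density is a product of three factors in $[0,4]$, and by \eqref{eq:gradbound} it differs from $1$ by at most $C|W_{r+s}-W_r|/s$. By H\"older's inequality and Lemma \ref{lem:avg}, the martingale increment between $r$ and $r+1$ is therefore bounded in absolute value by
\[
C\sum_{s\ge1}s^{-1/2}V_s(\zeta_r)\le C\sqrt{V(\zeta_r)}.
\]
The last step uses Cauchy--Schwarz and $\sum_{s\geq1}s^{-1/2}(a+\sqrt s)^{-2}\le C/a$ for $a\geq1$.

Hoeffding's lemma now gives $\E\exp(\theta\mathcal M-C\theta^2A_w)\le1$ for all real $\theta$. By \eqref{eq:DV}, $\theta\,\E_\Q\mathcal M\le D_w+C\theta^2\E_\Q A_w$. Optimising in $\theta$ yields $|\E_\Q\mathcal M|\le C\sqrt{D_w\E_\Q A_w}$. The first claim and Lemma \ref{lem:mean} complete the proof.
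\end{proof}

\subsection{Final step}

\begin{proof}[Proof of Theorem \ref{thm:laplace}]
Let $\Q$ be any law of the $h$ walks and let $D:=\D(\Q\|\P)$, which is finite. By Shearer's inequality, the Shannon entropy of a triple of walks is on average at least $3/h$ times that of all $h$ walks. Since $\P$ is uniform, the average of $D_w$ over all wedges is at most $3D/h$. From \eqref{eq:Xi} and Lemma \ref{lem:three} we obtain
\begin{equation}\label{eq:rough}
|\E_\Q\Xi|\le\frac{Ch^3}{\ell^2}\Big(\ell+\frac Dh\Big)\le Ch^2+Cc_0^2D .
\end{equation}
Using also the concavity of $t\mapsto\sqrt{t(\ell+t)}$, we get
\begin{equation}\label{eq:fine}
\Big|\E_\Q\Xi-\frac1\ell\sum_wJ_w\Big|\le\frac{h^3}\ell\Big(C\sqrt{h/\ell}+\eps_N\Big)\qquad\text{if }D=O(h^2).
\end{equation}

Let $\Q^*$ be the Gibbs measure, $d\Q^*=e^\cH d\P/M^{\boldsymbol\beta}_{N,h}$. The left side of \eqref{eq:identity} is at most $\log M^{\boldsymbol\beta}_{N,h}$, with equality for $\Q=\Q^*$. Hence
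\begin{equation}\label{eq:sandwich}
\E_{\widetilde\P}\,\Xi\le\log M^{\boldsymbol\beta}_{N,h}-\log M_0\le\E_{\Q^*}\Xi .
\end{equation}
By \eqref{eq:M0}, \eqref{eq:fine} and \eqref{eq:sandwich}, it suffices to prove that $D\le Ch^2$ for $\Q=\Q^*$ and for $\Q=\widetilde\P$.

Both measures satisfy
\[
\E_\Q\cH\ge D-Ch^2-Cc_0^2D .
\]
For $\widetilde\P$ this follows from \eqref{eq:identity} and \eqref{eq:rough}. For $\Q^*$ it follows from $\log M^{\boldsymbol\beta}_{N,h}\ge\E\cH\ge-Ch^2$.

Now fix $\kappa>0$ with $(1+\kappa)\bar\beta<1$. Apply \eqref{eq:identity} and \eqref{eq:rough} to the same measure $\Q$, but with the parameters $(1+\kappa)\beta_{i,j}$. This gives
\[
(1+\kappa)\,\E_\Q\cH\le D+Ch^2+Cc_0^2D .
\]
Together, the two inequalities yield $\kappa D\le Ch^2+Cc_0^2D$. If $c_0$ is small enough, then $D\le Ch^2$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
There are $h\binom{h-1}2$ wedges, and $J(\beta,\beta)=2\log\frac43\cdot\frac{\beta^2}{1-\beta}$. For $h\le c_0\ell$, Theorem \ref{thm:laplace} thus reads
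\begin{equation}\label{eq:equal}
\log M^\beta_{N,h}=\binom h2\log\frac1{1-\beta}+\frac{h^3}\ell\bigg(\frac{\beta^2\log(4/3)}{1-\beta}+O\Big(\frac1h+\sqrt{\frac h\ell}+\eps_N\Big)\bigg).
\end{equation}
This proves (i), and it proves \eqref{eq:lognormal} when $h=o(\ell)$.

Conversely, let $\beta\in(0,1)$ and suppose that $h\ge\kappa\ell$ along a subsequence. We may take $\kappa>0$ as small as we wish. For $h'=\lfloor\kappa\ell\rfloor$ and large $N$, \eqref{eq:equal} gives
\[
\log M^\beta_{N,h'}\ge\binom{h'}2\Big(\log\frac1{1-\beta}+c\kappa\Big)
\]
with $c=c(\beta)>0$. To pass from $h'$ to $h$ we use Chen's theorem \cite[Theorem 1]{Ch23}, which is applied to the same function in \cite[Section 2]{CNZ26}. It states that if $F$ is a convex Lipschitz function of a standard Gaussian vector, then $q\mapsto q^{-1}\log\mathbb E[e^{qF}]$ is convex. Take $F=\log\mathcal Z_N$, with $\mathcal Z_N$ as in \eqref{eq:polymer}. The resulting convex function vanishes at $q=1$, so $\log M^\beta_{N,h}/\binom h2$ is nondecreasing in $h$. Hence \eqref{eq:lognormal} fails along the subsequence.
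\end{proof}

\end{document}
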